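\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\lten}{\otimes^{\mathrm{L}}}

\begin{document}

\title[Semidualizing modules over abelian quotient singularities]{Semidualizing modules over abelian quotient singularities via Hilbert numerators}
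\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2007, Sather-Wagstaff asked whether the number of semidualizing modules over a local ring is a power of $2$. In 2015, Sanders determined these modules for quotient singularities by cyclic groups of prime power order. We classify them for all abelian quotient singularities, and more generally for all simplicial normal toric rings over any field. Their number is $2^s$, where $s$ counts the non-reciprocal irreducible factors of the numerator of the multigraded Hilbert series, and they form a Boolean lattice under reflexivity. We deduce this from a numerical criterion: two divisorial modules are Tor-independent if and only if the numerator of the ring divides the product of their numerators.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A finitely generated module $C$ over a commutative noetherian ring $R$ is semidualizing if $R\to \RHom_R(C,C)$ is an isomorphism. These modules go back to Foxby \cite{Foxby72}, Vasconcelos \cite{Vasconcelos74} and Golod \cite{Golod84}. The ring itself and a canonical module are the trivial examples. Nasseh--Sather-Wagstaff \cite{NassehSatherWagstaff17} proved that a local ring has only finitely many semidualizing modules up to isomorphism. In 2007, Sather-Wagstaff asked whether their number is always a power of $2$ and whether the reflexivity relation between them is transitive, cf.~Question~4.13 and Section~2 of \cite{SatherWagstaff07}. The same article classifies them over determinantal rings. Later, Celikbas--Dao \cite{CelikbasDao14} treated Veronese rings and Sather-Wagstaff--Se--Spiroff \cite{SatherWagstaffSeSpiroff19} treated several classes of ladder determinantal rings. In 2015, Sanders \cite{Sanders15} asked whether mild singularities have only trivial semidualizing modules. He proved this for non-modular quotients by cyclic groups which act faithfully on some eigenline, and in particular for cyclic groups of prime power order.

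The conclusion of Sanders' theorem fails for products of non-Gorenstein singularities, so the problem for a general abelian group is one of classification. Here there are finitely many candidates, namely the modules of semi-invariants, but each of them has to be tested against infinitely many $\Ext$-modules. The works above exclude candidates, mostly by counting generators or by exhibiting torsion in a tensor product. For a classification one also needs a way to prove vanishing. Explicit computations of $\Tor$ and $\Ext$ between modules of semi-invariants are available for surfaces, by Kastner \cite{Kastner16}, and for Veronese rings, by Almousa--Perlman--Pevzner--Reiner--VandeBogert \cite{AlmousaEtAl22}.

We show that for every abelian quotient singularity, the vanishing is decided by the multigraded Hilbert series. This yields the complete list of semidualizing modules and answers both of Sather-Wagstaff's questions affirmatively for these rings. It also determines exactly which of them satisfy the conclusion of Sanders' theorem. Our arguments use the fine grading and the finiteness of the class group. We make no claim about non-abelian groups, non-simplicial cones or general local rings.

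We now describe the contents. In Section~\ref{ss:toric}, we recall simplicial toric rings $R$, their divisorial modules $S_\alpha$, and the numerators $h$ and $h_\alpha$ of the multigraded Hilbert series of $R$ and $S_\alpha$. Section~\ref{ss:semidualizing} collects what we need about semidualizing modules.

In Lemma~\ref{lem:restriction}, we control the factors of $h$ by their roots on coordinate lines. In Proposition~\ref{prop:dichotomy}, we prove that in a factorization $h=PQ\neq 1$, either one factor involves some variable only through a proper power, or $h$ has a factor $1+z+\cdots+z^{q-1}$ with $z$ a squarefree monomial. This plays the role of the first step in de Bruijn's description of number systems \cite{deBruijn56}. His argument needs non-negative coefficients, which are not available here. The proposition allows an induction over subrings and leads to the following criterion.

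\begin{thmx}[see Theorem~\ref{thm:Tor} for details] \label{thm:A}
We have $\Tor^R_j(S_\alpha,S_\beta)=0$ for all $j\gg 0$ if and only if $h$ divides $h_\alpha h_\beta$. In this case, we have $S_\alpha\lten_R S_\beta\simeq S_{\alpha+\beta}$.
\end{thmx}

In Lemma~\ref{lem:reflection}, we show that replacing a factor of $h$ by its reciprocal always produces the numerator of a divisorial module. Together with Theorem~\ref{thm:A}, this gives the classification. Irreducibility is understood in the rational group algebra of the lattice of exponents of $R$.

\begin{thmx}[see Theorem~\ref{thm:classification} for details] \label{thm:B}
Let $R$ be a simplicial normal toric ring, or its localization or completion at the irrelevant ideal. The semidualizing $R$-modules correspond bijectively to the sets of non-reciprocal irreducible factors of $h$, and reflexivity corresponds to inclusion. In particular, their number is a power of $2$ which does not depend on the ground field.
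\end{thmx}

Example~\ref{ex:cyclic} recovers Sanders' theorem for groups of prime power order. Example~\ref{ex:code} is a quotient singularity which is not a product of smaller toric singularities and whose semidualizing modules form a cyclic subgroup of order $4$ of the class group.

\section{Notation}

We fix a field $k$ and put $[n]=\{1,\ldots,n\}$. We write $e_1,\ldots,e_n$ for the standard basis of $\Z^n$ and put $\one_K=\sum_{i\in K}e_i$ for $K\subseteq[n]$. The group of complex $q$th roots of unity is denoted by $\mu_q$. The point of $\C^n$ with $u$ in position $i$ and $1$ elsewhere is denoted by $\eps_i(u)$.

Let $f$ be a nonzero polynomial in $t=(t_1,\ldots,t_n)$. We write $\deg_i f$ for its degree in $t_i$ and $\deg f\in\N^n$ for the vector of these degrees. We put $f^*=t^{\deg f}f(t_1^{-1},\ldots,t_n^{-1})$ and call $f$ \emph{reciprocal} if $f^*=f$. We say that $f$ is a \emph{polynomial in $t_i^q$} if all exponents of $t_i$ in $f$ are divisible by $q$. This puts no condition on the other variables. We write $Z_i(f)$ for the set of $u\in\C$ with $f(\eps_i(u))=0$.

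\section{Preliminaries}

\subsection{Simplicial toric rings} \label{ss:toric}

Let $L\subseteq\Z^n$ be a subgroup of finite index. Put $A=\Z^n/L$. Let $w_i\in A$ be the class of $e_i$ and $N_i$ its order, and put $\rho=w_1+\cdots+w_n$. For a coset $\alpha\in A$, let $S_\alpha\subseteq S=k[x_1,\ldots,x_n]$ be the span of the monomials with exponent in $\alpha$. The rings $R=S_0$ obtained in this way are the \emph{simplicial normal toric rings}. They include the invariant rings of all finite abelian linear groups of invertible order over algebraically closed fields.

Let $B$ be the set of $m\in\N^n$ with $m_i<N_i$ for all $i$. The monomials with exponent in $B\cap\alpha$ form a basis of $S_\alpha$ over $k[x_1^{N_1},\ldots,x_n^{N_n}]$. Thus $S_\alpha$ is a maximal Cohen--Macaulay $R$-module of rank one, and its $\Z^n$-graded Hilbert series is
\[
H(S_\alpha)=\frac{h_\alpha}{\prod_i(1-t_i^{N_i})}\: ,\qquad\mbox{where } h_\alpha=\sum_{m\in B\cap\alpha}t^m\: .
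\]
We call $h_\alpha$ the \emph{numerator} of $S_\alpha$ and put $h=h_0$. A graded free resolution of $S_\alpha$ gives the well-known identity, cf.~\cite{AvramovBuchweitz93},
\begin{equation} \label{eq:Euler}
\sum_{j\geq 0}(-1)^jH(\Tor_j^R(S_\alpha,S_\beta))=\frac{h_\alpha h_\beta}{h\prod_i(1-t_i^{N_i})}\: .
\end{equation}

Let $G\subset(\C^\times)^n$ be the finite group of the $g$ with $g^m=1$ for all $m\in L$. Its character group is $A$ and its $i$th projection is $\mu_{N_i}$. Orthogonality of characters gives
\begin{equation} \label{eq:Molien}
h_\alpha=\frac{1}{|G|}\sum_{g\in G}\alpha(g)^{-1}\prod_{i=1}^n\bigl(1+g_it_i+\cdots+(g_it_i)^{N_i-1}\bigr)\: .
\end{equation}
A polynomial is semi-invariant under $G$ if and only if its exponents lie in a single coset of $L$.

We call $L$ \emph{primitive} if all coordinate projections $L\to\Z$ are surjective. Equivalently, no element of $G$ has exactly one coordinate different from $1$. In general, let $a_i\Z$ be the $i$th projection of $L$, with $a_i>0$. Dividing the $i$th coordinate by $a_i$ for all $i$ gives a primitive lattice $\widetilde L$, the \emph{rescaling} of $L$. It defines the same ring and has $\widetilde N_i=N_i/a_i$. Each $S_\alpha$ is isomorphic to a module $\widetilde S_{\widetilde\alpha}$, and $h_\alpha$ is a monomial times $\widetilde h_{\widetilde\alpha}(t_1^{a_1},\ldots,t_n^{a_n})$. In particular, $h$ divides $h_\alpha h_\beta$ if and only if $\widetilde h$ divides $\widetilde h_{\widetilde\alpha}\widetilde h_{\widetilde\beta}$.

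Suppose that $L$ is primitive. Then $\alpha\mapsto S_\alpha$ identifies $A$ with the divisor class group of $R$, and the canonical module is $\omega=S_{-\rho}$, cf.~Chapters~4 and~6 of \cite{BrunsGubeladze09}. In particular, we have $\Hom_R(S_\alpha,S_\beta)=S_{\beta-\alpha}$, and the bidual of $S_\alpha\otimes_RS_\beta$ is $S_{\alpha+\beta}$.

Let $\m$ be the irrelevant ideal of $R$ and let $R'$ be the localization $R_\m$ or the completion $\widehat R$. Then $A$ is also the class group of $R'$. Indeed, the ring $S'=S\otimes_RR'$ is regular local and $A$-graded. For a reflexive $R'$-module $C$ of rank one, the $S'$-bidual of $C\otimes_{R'}S'$ is therefore free on a homogeneous generator, and its component of degree $0$ is $C$. So $C$ is some $S_\alpha\otimes_RR'$. This module is free only if $S_\alpha$ is cyclic, that is, if $\alpha=0$.

\subsection{Semidualizing modules} \label{ss:semidualizing}

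Let $C$ be a semidualizing module. A finitely generated module $M$ is \emph{totally $C$-reflexive} if the map $M\to\Hom(\Hom(M,C),C)$ is bijective and $\Ext^j(M,C)$ and $\Ext^j(\Hom(M,C),C)$ vanish for all $j>0$. For semidualizing $M$, this is the reflexivity relation of the introduction.

By Proposition~3.4 of \cite{SatherWagstaff07}, a semidualizing module over a noetherian normal domain is reflexive of rank one. So for primitive $L$, all semidualizing modules over $R$, $R_\m$ and $\widehat R$ come from modules $S_\alpha$. Localization and completion at $\m$ are exact and faithful on finitely generated graded modules. Hence neither being semidualizing nor being totally reflexive depends on which of the three rings we use, and we only work over $R$.

Since we have $S_\beta\simeq\RHom_R(S_{-\rho-\beta},\omega)$, adjunction gives
\begin{equation} \label{eq:duality}
\RHom_R(S_\alpha,S_\beta)\simeq\RHom_R(S_\alpha\lten_RS_{-\rho-\beta},\omega)\: .
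\end{equation}
Recall that $\RHom_R(-,\omega)$ is a duality on complexes with finitely generated homology modules and that it preserves and reflects boundedness.

\section{The classification theorems}

In this section, the lattice $L$ is primitive unless we say otherwise.

\subsection{Divisors of the numerators}

\begin{definition}
A \emph{divisor} is a $G$-semi-invariant polynomial in $\Q[t]$ which divides some $h_\alpha$. A \emph{factor} is a divisor which divides $h$ and has constant term $1$. Its exponents then lie in $L$. A \emph{factorization} is an equality $h=PQ$ with factors $P$ and $Q$, possibly equal to $1$. A factor $F\neq1$ is \emph{irreducible} if it is not a product of two factors different from $1$.
\end{definition}

For a nonempty subset $T\subseteq[n]$, the projection $L^T\subseteq\Z^T$ of $L$ is primitive. We mark the data associated with it by a superscript $T$. The group $G^T$ is identified with the subgroup of the $g\in G$ with $g_j=1$ for $j\notin T$. We write $f|_T$ for the result of setting $t_j=1$ in $f$ for all $j\notin T$. This substitution kills the terms of \eqref{eq:Molien} with $g\notin G^T$. Hence we have
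\begin{equation} \label{eq:restriction}
h_\alpha|_T=c_T\,h^T_\alpha\prod_{i\in T}\frac{1-t_i^{N_i}}{1-t_i^{N_i^T}}
\end{equation}
with a positive rational number $c_T$ independent of $\alpha$. For $T=\{i\}$, this reads
\begin{equation} \label{eq:line}
h_\alpha(\eps_i(u))=c_{\{i\}}(1+u+\cdots+u^{N_i-1})\: .
\end{equation}

\begin{lemma} \label{lem:restriction} \mbox{}
\begin{itemize}
\item[a)] If $D\in\C[t]$ divides $h_\alpha$, then $Z_i(D)$ is a subset of $\mu_{N_i}\setminus\{1\}$ with $\deg_iD$ elements. The polynomial $h_\alpha$ is squarefree. Two divisors $D$, $D'$ with $Z_i(D)\cap Z_i(D')=\emptyset$ for all $i$ are coprime.
\item[b)] Let $D$ be a divisor of $h_\alpha$ and let $\emptyset\neq T\subseteq[n]$. Then we have $D|_T=D^T\prod_{i\in T}D_i(t_i)$, where $D^T$ is a divisor of $h^T_\alpha$ with $Z_i(D^T)=Z_i(D)\cap\mu_{N_i^T}$. The set of roots of $D_i$ is $Z_i(D)\setminus\mu_{N_i^T}$ and is stable under $\mu_{N_i^T}$.
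\item[c)] If $D$ is a divisor and $Z_i(D)$ is stable under $\mu_q$, then $D$ is a polynomial in $t_i^q$.
\end{itemize}
\end{lemma}

\begin{proof}
a) By \eqref{eq:line}, the substitution $t=\eps_i(u)$ does not lower the degree of $h_\alpha$ in $t_i$. So it does not lower that of $D$, and the resulting polynomial has simple roots. Thus every nonconstant polynomial dividing $h_\alpha$ has a root on one of the $n$ lines. All the statements follow.

b) By part~a) for $L^T$, the polynomials multiplied on the right of \eqref{eq:restriction} are pairwise coprime. Up to scalars, let $D^T$ and the $D_i$ be their greatest common divisors with $D|_T$. All polynomials involved are $G^T$-semi-invariant, hence so are $D^T$ and the $D_i$. Since $G^T$ projects onto $\mu_{N_i^T}$, the roots of $D_i$ are stable under this group. The description of the roots follows from part~a).

c) We use induction on $n$. For $n=1$, the divisor $D$ is constant. Otherwise, choose $j\neq i$ and put $T=[n]\setminus\{j\}$ and $Z=Z_i(D)$. We claim that $Z\cap\mu_{N_i^T}$ and $Z\setminus\mu_{N_i^T}$ are both stable under $\mu_q$. This is clear if the first set is empty or if $\mu_q\subseteq\mu_{N_i^T}$. In the remaining case, take $\zeta\in Z\cap\mu_{N_i^T}$ and $\eta\in\mu_q\setminus\mu_{N_i^T}$. Then $\zeta\eta$ lies in $Z\setminus\mu_{N_i^T}$. By part~b), we get $\eta\in Z$ and hence $1\in Z$, which is absurd.

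By the claim and the induction hypothesis, $D|_T$ is a polynomial in $t_i^q$. Translating by elements of $G$, we see that the same holds after substituting any element of $\mu_{N_j}$ for $t_j$. Since $\deg_jD<N_j$, it holds for $D$.
\end{proof}

The greatest common divisor of two divisors is semi-invariant. So an irreducible factor either divides a given divisor or is coprime to it, and $h$ is the product of its distinct irreducible factors. Up to units, these are the prime factors of $h$ in the group algebra $\Q[L]$.

Given a factorization $h=PQ$, the set $\mu_{N_i}\setminus\{1\}$ is the disjoint union of $Z_i(P)$ and $Z_i(Q)$. We say that its elements have \emph{colour} $P$ or $Q$ \emph{at $i$} accordingly. Since the factors have rational coefficients, the colour of a root of unity at $i$ depends only on its order. We normalize $P^T$ and $Q^T$ to have constant term $1$, so that $h^T=P^TQ^T$ is a factorization.

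For a factor $P$, let $\chi(P)\in A$ be the class of $\deg P$. The passage from $PQ$ to $P^*Q$ in the next lemma is the operation which Rosenblatt--Seymour \cite{RosenblattSeymour82} used to describe homometric sets.

\begin{lemma} \label{lem:reflection}
We have $h_\alpha^*=h_{-\rho-\alpha}$ for all $\alpha\in A$. For a factorization $h=PQ$, we have $\chi(P)+\chi(Q)=-\rho$ and $h_{\chi(P)}=P^*Q$.
\end{lemma}

\begin{proof}
The first two equalities follow from $\deg h_\alpha=(N_1-1,\ldots,N_n-1)$. Both $h_{\chi(P)}$ and $P^*Q$ have their exponents in $B\cap\chi(P)$. So it suffices to compare their values on $\Gamma=\prod_i\mu_{N_i}$. By \eqref{eq:Molien}, each $h_\alpha$ vanishes on $\Gamma\setminus G$. So does $P^*Q$, because we have $|P^*|=|P|$ on $\Gamma$. At $g\in G$, both polynomials take the value $\chi(P)(g)\,h(1,\ldots,1)$.
\end{proof}

\begin{lemma} \label{lem:surface}
Suppose that $n=2$ and $G\neq1$. Then both projections $G\to\mu_{N_i}$ are bijective. Let $h=PQ$ be a factorization and let $1\neq g\in G$.
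\begin{itemize}
\item[a)] The colour of $g_1$ at $1$ equals the colour of $g_2$ at $2$. We call it the colour of $g$.
\item[b)] If $g$ has colour $Q$ and $Q$ divides $h_\alpha$, then $\alpha(g)=1$.
\item[c)] If the generators of $G$ have colour $Q$ and $g$ has colour $P$, then $g_1g_2=1$.
\end{itemize}
\end{lemma}

\begin{proof}
The projections are injective because $L$ is primitive.

a) By invariance, we have $P(g_1,1)=P(1,g_2^{-1})$.

b) Put $P'=h_\alpha/Q$. By \eqref{eq:line}, the polynomials $P$ and $P'$ agree on the lines $t_1=1$ and $t_2=1$. Hence we have
\[
0\neq P(g_1,1)=P'(g_1,1)=\alpha(g)P'(1,g_2^{-1})=\alpha(g)P(1,g_2^{-1})=\alpha(g)P(g_1,1)\: .
\]

c) By Lemma~\ref{lem:reflection}, the factor $Q$ divides $h_{\chi(P)}$. Applying part~b) to a generator, we get $\chi(P)=0$. So $P$ divides $h_{\chi(Q)}=h_{-\rho}$. Now apply part~b) with $P$ and $Q$ exchanged.
\end{proof}

\subsection{A dichotomy for factorizations}

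We fix a factorization $h=PQ$. Let $W\subseteq A$ be the intersection of the cyclic subgroups $\langle w_l\rangle$, $l\in[n]$.

\begin{lemma} \label{lem:top}
Suppose that $n=2$ and $\rho\neq0$, or that $n\geq3$ and $W\neq0$. Then there is an integer $d>1$ dividing $|W|$ such that, after possibly exchanging $P$ and $Q$, we have $Z_l(P)\subseteq\mu_{N_l/d}$ for all $l$.
\end{lemma}

\begin{proof}
If $n=2$, then $W=A$, and by part~c) of Lemma~\ref{lem:surface} we can take for $d$ the order of $\rho$. Suppose that $n\geq3$ and put $r=|W|$. Each of the characters $\eta_l(g)=g_l^{N_l/r}$ generates $W$. So they have a common kernel $G_0$, and $G/G_0$ is cyclic of order $r$.

Let $l\neq j$ and let $b=b_{lj}$ be the order of $\langle w_l\rangle\cap\langle w_j\rangle$. It is a multiple of $r$. The lattice $L\cap(\Z e_l+\Z e_j)$ has the projections $(N_l/b)\Z$ and $(N_j/b)\Z$. The group $\widetilde G$ of its rescaling consists of the pairs $\widetilde g=(g_l^{N_l/b},g_j^{N_j/b})$ with $g\in G$. Setting all variables other than $t_l$ and $t_j$ to zero, we obtain a factorization $\widetilde h=\widetilde P\widetilde Q$ for this rescaling, in the variables $t_l^{N_l/b}$ and $t_j^{N_j/b}$.

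For $T=[n]\setminus\{j\}$, we have $N_l^T=N_l/b$. If $\zeta$ lies in $Z_l(P)\setminus\mu_{N_l/b}$, then $t_l-\zeta$ divides $P|_T$ by part~b) of Lemma~\ref{lem:restriction}. Hence $\widetilde P(\zeta^{N_l/b},1)$ vanishes. The same holds for $Q$, and with $l$ and $j$ exchanged. So for $g\notin G_0$, the colour of $g_l$ at $l$ and the colour of $g_j$ at $j$ both equal the colour of $\widetilde g$. In particular, the colour of $g_l$ at $l$ does not depend on $l$, and we call it the colour of $g$.

This colour is unchanged if we multiply $g_l$ by an element of $\mu_{N_l/b_{lj}}$, for any $j\neq l$. These groups generate $\mu_{N_l/r}$, because $r$ is the greatest common divisor of the $b_{lj}$, $j\neq l$. Thus the colour of $g$ depends only on $gG_0$. Each generator of $G/G_0$ has a representative $g$ for which $g_1$ has order $N_1$. So all generators have the same colour, say $Q$. Since $G/G_0$ is a quotient of each $\widetilde G$, the generators of $\widetilde G$ have colour $\widetilde Q$.

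Suppose that $g\notin G_0$ has colour $P$. By part~c) of Lemma~\ref{lem:surface}, we have $\eta_l(g)\eta_j(g)=1$ for all $l\neq j$. As $n\geq3$, this forces $\eta_l(g)=-1$ for all $l$. So $r$ is even, and we have $r>2$ because $g$ does not generate $G/G_0$. Therefore, we can take $d=r/2$ if $r$ is even and greater than $2$, and $d=r$ otherwise.
\end{proof}

\begin{lemma} \label{lem:descent}
Suppose that $n\geq2$. Let $d$ divide $|W|$ and put $M_l=N_l/d$ and $L^+=L+\sum_l\Z M_le_l$. Then $L^+$ is primitive with $N_l^+=M_l$. Its group $G^+$ has index $d$ in $G$ and equals $\{g\in G\mid g_l\in\mu_{M_l}\}$ for each $l$. If we have $Z_l(P)\subseteq\mu_{M_l}$ for all $l$, then $P$ is a factor of $h^+$.
\end{lemma}

\begin{proof}
Each $M_lw_l$ generates the subgroup of order $d$ of $W$. This gives the statements on $L^+$ and $G^+$. Put $v_j=(1-t_j^{N_j})/(1-t_j^{M_j})$. Let $l\in[n]$ and $\zeta\in\mu_{M_l}$. For $t_l=\zeta$, only elements of $G^+$ contribute to \eqref{eq:Molien}, and we get
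\begin{equation} \label{eq:slice}
h|_{t_l=\zeta}=h^+|_{t_l=\zeta}\cdot\prod_{j\neq l}v_j\: .
\end{equation}
No linear factor of $v_j$ divides $P|_{t_l=1}$, because the roots of $v_j$ lie outside $Z_j(P)$. Hence $\prod_{j\neq l}v_j$ divides $Q|_{t_l=1}$. The $v_j$ are invariant under $G^+$, which projects onto $\mu_{M_l}$. So for each $\zeta\in\mu_{M_l}$, we can write $Q|_{t_l=\zeta}=E_\zeta\prod_{j\neq l}v_j$, where
\[
\deg_jE_\zeta\leq\deg_jQ-(N_j-M_j)=M_j-1-\deg_jP\qquad\mbox{for }j\neq l\: .
\]

Let $Q^+$ be the polynomial with $\deg_jQ^+<M_j$ for all $j$ which agrees with $d^{1-n}Q$ on $\Gamma^+=\prod_j\mu_{M_j}$. On $\Gamma^+$, each $v_j$ takes the value $d$. By uniqueness of interpolation, we have $Q^+|_{t_l=\zeta}=E_\zeta$ for all $\zeta\in\mu_{M_l}$. It follows that $\deg_j(PQ^+)<M_j$ for $j\neq l$. Since $l$ is arbitrary and $n\geq2$, this holds for all $j$. By \eqref{eq:slice}, the polynomials $PQ^+$ and $h^+$ agree on $\Gamma^+$. So they are equal.
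\end{proof}

\begin{definition}
The factorization $h=PQ$ \emph{splits at $i$} if $P$ or $Q$ is a polynomial in $t_i^p$ for some prime $p$ dividing $N_i$.
\end{definition}

By part~c) of Lemma~\ref{lem:restriction}, it splits at $i$ if and only if $Z_i(P)$ or $Z_i(Q)$ is stable under a nontrivial subgroup of $\mu_{N_i}$. For $i\neq j$, we abbreviate $G^{\{i,j\}}$ to $G^{ij}$. This group is cyclic and embeds into both of its coordinates. Put
\[
K(i)=\{i\}\cup\{j\neq i\mid G^{ij}\neq1\}\: .
\]

\begin{proposition} \label{prop:dichotomy}
Suppose that $h=PQ$ splits at no index. Let $i$ be an index with $N_i>1$. Put $K=K(i)$ and $z=\prod_{j\in K}t_j$. Then $\one_K$ lies in $L$, and there is an integer $q>1$ dividing $N_i$ with the following properties.
\begin{itemize}
\item[a)] We have $\eps_i(\zeta)\eps_j(\zeta^{-1})\in G$ for all $\zeta\in\mu_q$ and $j\in K\setminus\{i\}$.
\item[b)] If $\beta\in A$ is trivial on all these elements, then $1+z+\cdots+z^{q-1}$ divides $h_\beta$.
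\item[c)] We have decompositions into factors $P=P_0(z)P_1$ and $Q=Q_0(z)Q_1$, where $P_0Q_0=1+z+\cdots+z^{q-1}$ and $P_1$, $Q_1$ are polynomials in $t_i^q$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1. The sets $K(i)$ form a partition of $[n]$.} Fix an index $i$ and call a positive integer $a$ dividing $N_i$ \emph{good} if the colour at $i$ is constant on each nontrivial coset of $\mu_a$ in $\mu_{N_i}$. By part~b) of Lemma~\ref{lem:restriction}, the numbers $|G^{ij}|=N_i^{\{i,j\}}$ are good. The greatest common divisor of two good numbers is good.

Two good numbers $a,a'>1$ cannot be coprime. Otherwise, for $1\neq\zeta\in\mu_a$ and $1\neq\zeta'\in\mu_{a'}$, the elements $\zeta$, $\zeta\zeta'$ and $\zeta'$ would have the same colour. Then $\mu_a\setminus\{1\}$ would have a single colour, and the set of elements of the other colour would be stable under $\mu_a$. So the factorization would split at $i$.

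Therefore, if $K(i)\neq\{i\}$, then the greatest common divisor $q$ of the $|G^{ij}|$, $j\in K(i)\setminus\{i\}$, is good and greater than $1$. For distinct $j,l\in K(i)\setminus\{i\}$, we can thus find $g\in G^{ij}$ and $g'\in G^{il}$ with $g_i=g_i'\neq1$. Then $g^{-1}g'$ is a nontrivial element of $G^{jl}$. So the relation $j\in K(i)$, which is reflexive and symmetric, is also transitive.

\emph{Step 2. If $\one_K\in L$, then the other statements hold.} Since $N_i>1$, we have $K\neq\{i\}$. Let $q$ be as in Step~1. It divides $N_j$ for all $j\in K$. For $j\in K\setminus\{i\}$, each $g\in G^{ij}$ satisfies $g_ig_j=g^{\one_K}=1$, which gives a).

For $\beta$ as in b) and $m\in\beta$, the $m_j$ with $j\in K$ are congruent modulo $q$. So the elements of $B\cap\beta$ are exactly the sums $m+a\one_K$ with $0\leq a<q$, where $m\in B\cap\beta$ and $q$ divides $m_i$. This gives b).

In particular, $1+z+\cdots+z^{q-1}$ divides $h$. Each of its irreducible complex factors $z-\zeta$ divides $P$ or $Q$, according to the colour of $\zeta$ at $i$. Collecting them defines $P_0$ and $Q_0$. We have $Z_i(P_1)=Z_i(P)\setminus\mu_q$, and likewise for $Q_1$. Since $q$ is good, statement~c) follows from part~c) of Lemma~\ref{lem:restriction}.

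\emph{Step 3. We have $\one_K\in L$ for every part $K$ of the partition.} We use induction on $n+|G|$. For $n=1$, we have $L=\Z$. Let $n\geq2$ and suppose that the class $\theta\in A$ of $\one_K$ is nonzero.

Let $l\in[n]$ and $T=[n]\setminus\{l\}$. By part~b) of Lemma~\ref{lem:restriction}, if $Z_j(P^T)$ is stable under a subgroup of $\mu_{N_j^T}$, then so is $Z_j(P)$, and likewise for $Q$. Hence $h^T=P^TQ^T$ splits at no index. The set $K\cap T$ is empty or a part of the partition for $L^T$. By induction, we have $\one_{K\cap T}\in L^T$, which means that $\theta\in\langle w_l\rangle$. Thus we have $0\neq\theta\in W$. If $n=2$, then $G=G^{12}$ is nontrivial, so that $K=\{1,2\}$ and $\theta=\rho$.

So Lemma~\ref{lem:top} applies. After possibly exchanging $P$ and $Q$, it gives an integer $d>1$ for which Lemma~\ref{lem:descent} yields a factorization $h^+=PQ^+$. We have $M_l>1$ for all $l$, since otherwise $Z_l(P)$ would be empty and $h=PQ$ would split at $l$. Moreover, we have
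\[
Z_l(Q)=Z_l(Q^+)\cup(\mu_{N_l}\setminus\mu_{M_l})\: .
\]
Hence $h^+=PQ^+$ splits at no index. The set $K$ is a part of the partition for $L^+$. For $n=2$, this holds because $G^+\neq1$. For $n\geq3$, it holds because every element of $G^{ij}$ has a coordinate equal to $1$ and thus lies in $G^+$. By induction, we have $\one_K\in L^+$.

Choose $i\in K$ and apply Step~2 to $L^+$. We get $P=P_0(z)P_1$, where $P_0$ divides $1+z+\cdots+z^{q-1}$ and $P_1$ is a polynomial in $t_i^q$ with constant term $1$, for some $q>1$ dividing $M_i$. For $a<q$, the coefficient of $z^a$ in $P_0$ equals its coefficient in $P$. The exponents of $P$ lie in $L$, so this coefficient vanishes unless $a\theta=0$. Hence $P_0$ is a polynomial in $z^p$, where $p$ is any prime dividing the order of $\theta$.

If $P_0=1$, then $P$ is a polynomial in $t_i^q$. Otherwise, the roots of $P_0$ form a nonempty $\mu_p$-stable subset of $\mu_q$. Then $p$ divides $q$ and $P$ is a polynomial in $t_i^p$. In both cases $h=PQ$ splits at $i$, a contradiction.
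\end{proof}

\subsection{The classification of Tor-independent pairs}

\begin{theorem} \label{thm:Tor}
Let $k$ be a field, $L\subseteq\Z^n$ a primitive lattice of finite index and $\alpha,\beta\in A$.
\begin{itemize}
\item[a)] The following are equivalent.
\begin{itemize}
\item[i)] We have $\Tor_j^R(S_\alpha,S_\beta)=0$ for all $j\gg0$.
\item[ii)] The polynomial $h$ divides $h_\alpha h_\beta$.
\item[iii)] We have $S_\alpha\lten_RS_\beta\simeq S_{\alpha+\beta}$.
\end{itemize}
\item[b)] We have $\Ext^j_R(S_\alpha,S_\beta)=0$ for all $j\gg0$ if and only if $h$ divides $h_\alpha h_\beta^*$. In this case, the vanishing holds for all $j>0$.
\end{itemize}
\end{theorem}

\begin{lemma} \label{lem:split}
Suppose that $L\neq\Z^n$ and that $h$ divides $h_\alpha h_\beta$. Then there is a factorization $h=PQ$ which splits at some index and for which $Q$ divides $h_\alpha$ and $P$ divides $h_\beta$.
\end{lemma}

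\begin{proof}
Let $Q$ be the product of the irreducible factors dividing $h_\alpha$ and put $P=h/Q$. Then $P$ divides $h_\beta$. Suppose that this factorization splits at no index. Choose $i$ with $N_i>1$ and use the notation of Proposition~\ref{prop:dichotomy}. By the symmetry exchanging $(P,\beta)$ and $(Q,\alpha)$, we may assume that the cyclotomic polynomial $\Phi_q(z)$ divides $P_0$, and hence $h_\beta$.

Let $j\in K\setminus\{i\}$ and $T=\{i,j\}$. By \eqref{eq:restriction}, the polynomial $\Phi_q(t_it_j)$ is a factor of $h^T$ and divides $h_\beta^T$. For a generator $\zeta$ of $\mu_q$, the element $(\zeta,\zeta^{-1})$ of $G^T$ has this factor as its colour. By part~b) of Lemma~\ref{lem:surface}, the character $\beta$ is trivial on it. So by part~b) of Proposition~\ref{prop:dichotomy}, the polynomial $Q_0(z)$ divides $h_\beta$. It is coprime to $P$. Hence $h=(PQ_0)\,Q_1$ is a factorization as required, and it splits at $i$.
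\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Tor}]
a) Clearly, iii) implies i). Each $\Tor_j^R(S_\alpha,S_\beta)$ is a finitely generated graded module over $k[x_1^{N_1},\ldots,x_n^{N_n}]$. So if i) holds, the left side of \eqref{eq:Euler} is a polynomial divided by $\prod_i(1-t_i^{N_i})$. This gives ii).

Suppose that ii) holds. It suffices to show that $S_\alpha\lten_RS_\beta$ is a maximal Cohen--Macaulay module placed in degree $0$, because such a module equals its bidual. We use induction on $N_1\cdots N_n$. The case $L=\Z^n$ is trivial. Otherwise, by Lemma~\ref{lem:split} and symmetry, we may write
\[
h=PQ\: ,\qquad h_\alpha=P'Q\: ,\qquad h_\beta=PQ'\: ,
\]
where $Q$ is a polynomial in $t_i^p$ for some index $i$ and some prime $p$ dividing $N_i$. By \eqref{eq:line}, we have $Z_i(Q')=Z_i(Q)$. So by part~c) of Lemma~\ref{lem:restriction}, the divisor $Q'$ is also a polynomial in $t_i^p$.

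For a coset $\gamma$ of $L$ and $r\in\Z/p\Z$, let $\gamma^{(r)}$ be the set of $m\in\gamma$ with $m_i\equiv r$ modulo $p$. For a polynomial $f$, let $f^{(r)}$ be the sum of its terms whose exponent of $t_i$ is congruent to $r$. The set $L'=L^{(0)}$ is a non-primitive lattice with the same numbers $N_1,\ldots,N_n$ as $L$, and each $\gamma^{(r)}$ is a coset of $L'$. Let $R'\subset R$ be the ring associated with $L'$. As an $R'$-module, $S_\gamma$ is the direct sum of the $S_{\gamma^{(r)}}$. The numerators for $L'$ are
\begin{equation} \label{eq:components}
h_{L^{(r)}}=P^{(r)}Q\: ,\qquad h_{\alpha^{(r)}}=P'^{(r)}Q\: ,\qquad h_{\beta^{(r)}}=P^{(r)}Q'\: .
\end{equation}

Put $E=S_{\beta^{(0)}}$. For $\gamma=L$ and for $\gamma=\alpha$, the numerator $P^{(0)}Q$ of $R'$ divides $h_{\beta^{(0)}}h_{\gamma^{(r)}}$. The rescaling of $L'$ has $N_i/p$ in place of $N_i$, so the induction hypothesis applies to it. Thus, for these two cosets $\gamma$ and all $r$, the complex $E\lten_{R'}S_{\gamma^{(r)}}$ is a maximal Cohen--Macaulay $R'$-module.

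In particular, $E\otimes_{R'}S_{L^{(r)}}$ is torsion-free of rank one. So its multiplication map to $S_{\beta^{(r)}}$ is injective. By \eqref{eq:Euler} and \eqref{eq:components}, the source and the target have the same Hilbert series, so the map is bijective. Summing over $r$, we obtain an isomorphism $E\lten_{R'}R\simeq S_\beta$ in the derived category of $R$. It follows that
\[
S_\beta\lten_RS_\alpha\simeq E\lten_{R'}S_\alpha\simeq\bigoplus_rE\lten_{R'}S_{\alpha^{(r)}}\: .
\]
This is a maximal Cohen--Macaulay module over $R'$, and hence over its finite extension $R$.

b) This follows from part~a), the isomorphism \eqref{eq:duality} and the equality $h_\beta^*=h_{-\rho-\beta}$.
\end{proof}

\subsection{The classification of semidualizing modules}

Let $\cf$ be the set of non-reciprocal irreducible factors of $h$. For a subset $X\subseteq\cf$, put
\[
\chi(X)=\sum_{F\in X}\chi(F)\qquad\mbox{and}\qquad C_X=S_{\chi(X)}\: .
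\]

\begin{theorem} \label{thm:classification}
Let $k$ be a field and $L\subseteq\Z^n$ a primitive lattice of finite index.
\begin{itemize}
\item[a)] The map $X\mapsto C_X$ is a bijection from the set of subsets of $\cf$ onto the set of isomorphism classes of semidualizing $R$-modules. In particular, there are exactly $2^{|\cf|}$ such classes.
\item[b)] The module $C_X$ is totally $C_Y$-reflexive if and only if $X\subseteq Y$. In this case, we have $\Hom_R(C_X,C_Y)\simeq C_{Y\setminus X}$.
\item[c)] For $\alpha\in A$, the following are equivalent: the module $S_\alpha$ is semidualizing; we have $\Ext_R^j(S_\alpha,S_\alpha)=0$ for all $j\gg0$; we have $h_\alpha h_\alpha^*=hh^*$.
\end{itemize}
The same statements hold over $R_\m$ and $\widehat R$ for the localized and the completed modules.
\end{theorem}

We give three examples before the proof.

\begin{example} \label{ex:cyclic}
Suppose that $A\neq0$ and that two of the $w_i$, say $w_1$ and $w_2$, each generate $A$. This holds if $R$ has an isolated singularity. It also holds if $A$ is cyclic of prime power order, because any $n-1$ of the $w_i$ generate $A$. Setting $t_3=\cdots=t_n=0$ turns the $h_\alpha$ into the numerators of the primitive lattice $L\cap\Z^2$, whose quotient is again $A$. Let $F$ be the irreducible factor of $h$ which gives the colour of the generators of the corresponding group. By part~b) of Lemma~\ref{lem:surface}, it divides no $h_\alpha$ with $\alpha\neq0$. For any other irreducible factor $E$, it divides $h_{\chi(E)}=E^*h/E$. So we have $\chi(E)=0$ and $E^*=E$. Thus $\cf$ has at most one element, and all semidualizing modules are trivial, as was shown by Sanders \cite{Sanders15} in the non-modular case.

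The numerator can still be reducible. For the surface singularity $\frac18(1,3)$, we have
\[
h=(1+t_1^2t_2^2)(1+t_1t_2^5+t_1^4t_2^4+t_1^5t_2)\: .
\]
\end{example}

\begin{example} \label{ex:product}
For a direct sum of primitive lattices, the numerators multiply and $\cf$ is the disjoint union of the sets for the summands. A product of $s$ copies of the singularity $\frac13(1,1)$ therefore has $2^s$ semidualizing modules. So every power of $2$ occurs.
\end{example}

\begin{example} \label{ex:code}
Let $U\subset\{0,1\}^7$ be the binary simplex code, that is, the dual of the Hamming code. Its seven nonzero words have weight $4$, and any two of them have a common position. Let $V\subset\{0,1\}^7$ be the code of all words of even weight. Put
\[
L=\{m\in\Z^7\mid m\bmod 2\in U\mbox{ and } m_1+\cdots+m_7\equiv0\bmod 4\}\: .
\]
This is the lattice $U+2V+4\Z^7$ attached to a pair of nested codes, cf.~\cite{KositwattanarerkOggier14}. It is primitive and has $N_i=4$ for all $i$. The group $G$ has order $32$. It is generated by the scalar $\sqrt{-1}$ and the sign changes given by the Hamming code. We have
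\[
h=F_1F_2\: ,\qquad\mbox{where } F_1=\sum_{u\in U}t^u\mbox{ and } F_2=\sum_{v\in V}t^{2v}\: .
\]

The polynomial $F_1$ has degree $1$ in each variable. A proper decomposition of it would write $U$ as a direct sum of nonzero codes on disjoint sets of positions, which is impossible. A factor dividing $F_2$ has each $Z_i$ empty or equal to $\{\pm\sqrt{-1}\}$. So it is a polynomial in all the $t_i^2$, and the same argument applies to $V$. Hence $F_1$ and $F_2$ are irreducible. Both involve all variables, so $L$ is not a direct sum as in Example~\ref{ex:product}.

We have $\chi(F_1)=\rho$ and $\chi(F_2)=2\rho$, and $\rho$ has order $4$. So neither factor is reciprocal, and the semidualizing modules are exactly
\[
R\: ,\qquad S_\rho=\Hom_R(\omega,R)\: ,\qquad S_{2\rho}\: ,\qquad S_{3\rho}=\omega\: .
\]
\end{example}

\begin{lemma} \label{lem:numerators}
For $X\subseteq\cf$, the polynomial $h_{\chi(X)}$ is obtained from $h$ by replacing each $F\in X$ by $F^*$. An irreducible factor divides $h_{\chi(X)}$ if and only if it does not belong to $X$. If $h$ divides $h_\alpha h_\alpha^*$, then we have $\alpha=\chi(X)$ for some $X\subseteq\cf$.
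\end{lemma}

\begin{proof}
The first statement is Lemma~\ref{lem:reflection} for the product of the $F\in X$. For an irreducible factor $F$, the polynomial $F^*$ is a divisor with $Z_i(F^*)=Z_i(F)$ for all $i$. By part~a) of Lemma~\ref{lem:restriction}, both $F$ and $F^*$ are therefore coprime to $E$ and $E^*$ for each irreducible factor $E\neq F$. Since $F$ and $F^*$ have the same degrees and the same nonzero value at $(1,\ldots,1)$, the factor $F$ divides $F^*$ only if it is reciprocal. This proves the second statement.

Suppose that $h$ divides $h_\alpha h_\alpha^*$. Let $Q$ be the product of the irreducible factors dividing $h_\alpha$ and put $P=h/Q$. Then $P$ divides $h_\alpha^*$, so $P^*$ divides $h_\alpha$. In particular, no irreducible factor of $P$ is reciprocal. As $P^*$ and $Q$ are coprime, $P^*Q=h_{\chi(P)}$ divides $h_\alpha$. These two polynomials have the same degrees. So they are proportional and we have $\alpha=\chi(P)$.
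\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
By Section~\ref{ss:semidualizing}, it suffices to work over $R$ and to consider the modules $S_\alpha$. All of them have endomorphism ring $R$.

a), c) If $S_\alpha$ is semidualizing, then $\Ext_R^j(S_\alpha,S_\alpha)$ vanishes for $j\gg0$. If the latter holds, then $h$ divides $h_\alpha h_\alpha^*$ by part~b) of Theorem~\ref{thm:Tor}, and Lemma~\ref{lem:numerators} gives $\alpha=\chi(X)$ for some $X$. If $\alpha=\chi(X)$, then we have $h_\alpha h_\alpha^*=hh^*$ by the same lemma. Finally, this equality implies that $S_\alpha$ is semidualizing, again by part~b) of Theorem~\ref{thm:Tor}. This proves c) and the surjectivity in a). The map is injective because, by Lemma~\ref{lem:numerators}, the polynomial $h_{\chi(X)}$ determines $X$.

b) By Lemma~\ref{lem:numerators}, we have $h_{\chi(Y)}^*=h_{\chi(\cf\setminus Y)}$, and $h$ divides $h_{\chi(X)}h_{\chi(Y)}^*$ if and only if $X\subseteq Y$. By part~b) of Theorem~\ref{thm:Tor}, this inclusion is therefore equivalent to the vanishing of $\Ext_R^j(C_X,C_Y)$ for all $j>0$. In particular, it is necessary for total reflexivity.

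Conversely, suppose that $X\subseteq Y$. Then $\Hom_R(C_X,C_Y)$ is $S_{\chi(Y)-\chi(X)}=C_{Y\setminus X}$. Since $Y\setminus X\subseteq Y$, the modules $\Ext_R^j(C_{Y\setminus X},C_Y)$ also vanish for $j>0$. The biduality map of $C_X$ with respect to $C_Y$ is a map between reflexive modules which is bijective at all primes of height one. Hence it is bijective, and $C_X$ is totally $C_Y$-reflexive.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AlmousaEtAl22}
A.~Almousa, M.~Perlman, A.~Pevzner, V.~Reiner, and K.~VandeBogert, \emph{Equivariant resolutions over Veronese rings}, arXiv:2210.16342.

\bibitem{AvramovBuchweitz93}
L.~L. Avramov and R.-O. Buchweitz, \emph{Lower bounds for Betti numbers}, Compositio Math. \textbf{86} (1993), 147--158.

\bibitem{deBruijn56}
N.~G. de~Bruijn, \emph{On number systems}, Nieuw Arch. Wisk. (3) \textbf{4} (1956), 15--17.

\bibitem{BrunsGubeladze09}
W.~Bruns and J.~Gubeladze, \emph{Polytopes, rings, and $K$-theory}, Springer Monographs in Mathematics, Springer, 2009.

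\bibitem{CelikbasDao14}
O.~Celikbas and H.~Dao, \emph{Necessary conditions for the depth formula over Cohen--Macaulay local rings}, J. Pure Appl. Algebra \textbf{218} (2014), 522--530.

\bibitem{Foxby72}
H.-B. Foxby, \emph{Gorenstein modules and related modules}, Math. Scand. \textbf{31} (1972), 267--284.

\bibitem{Golod84}
E.~S. Golod, \emph{$G$-dimension and generalized perfect ideals}, Trudy Mat. Inst. Steklov. \textbf{165} (1984), 62--66.

\bibitem{Kastner16}
L.~Kastner, \emph{Ext and Tor on two-dimensional cyclic quotient singularities}, arXiv:1601.05673.

\bibitem{KositwattanarerkOggier14}
W.~Kositwattanarerk and F.~Oggier, \emph{Connections between Construction~D and related constructions of lattices}, Des. Codes Cryptogr. \textbf{73} (2014), 441--455.

\bibitem{NassehSatherWagstaff17}
S.~Nasseh and S.~Sather-Wagstaff, \emph{Geometric aspects of representation theory for DG algebras: answering a question of Vasconcelos}, J. Lond. Math. Soc. (2) \textbf{96} (2017), 271--292.

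\bibitem{RosenblattSeymour82}
J.~Rosenblatt and P.~D. Seymour, \emph{The structure of homometric sets}, SIAM J. Algebraic Discrete Methods \textbf{3} (1982), 343--350.

\bibitem{Sanders15}
W.~Sanders, \emph{Semidualizing modules and rings of invariants}, J. Commut. Algebra \textbf{7} (2015), no.~3, 411--422.

\bibitem{SatherWagstaff07}
S.~Sather-Wagstaff, \emph{Semidualizing modules and the divisor class group}, Illinois J. Math. \textbf{51} (2007), 255--285.

\bibitem{SatherWagstaffSeSpiroff19}
S.~Sather-Wagstaff, T.~Se, and S.~Spiroff, \emph{On semidualizing modules of ladder determinantal rings}, arXiv:1807.11601.

\bibitem{Vasconcelos74}
W.~V. Vasconcelos, \emph{Divisor theory in module categories}, North-Holland Mathematics Studies, vol.~14, North-Holland, 1974.

\end{thebibliography}

\end{document}
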